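# The size of fires in mean-field frozen percolation and forest fires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ráth's 2009 conjecture on the size of frozen components in mean-field frozen percolation, and its analogue for the Ráth–Tóth forest fire model. We find the limit law of the size of a typical fire throughout the self-organized critical range of lightning rates. At the transitional rate $n^{-1/3}$, the time-averaged position of the graph in the critical window is asymptotically Gaussian, and the fire size has an explicit limiting density.

## 1. Introduction

### The models

Fix numbers $v_1,\dots,v_{k_0}\ge0$, not all zero. Start from a graph whose components have size at most $k_0$, with $nv_k+O(1)$ vertices in components of size $k$. Each missing edge appears at rate $1/n$. Lightning strikes each vertex at rate $r(t)\lambda$, where $r$ is positive and continuous and
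$$1/n\ll\lambda=\lambda_n\ll1 .$$
A strike burns the component of the vertex. In *frozen percolation* [10] the component is deleted. In the *forest fire model* [12], which has exactly $n$ vertices, only its edges are deleted.

Let $nB_n(t)$ be the total size of the fires up to time $t$, and let $t_g=1/\sum kv_k$. We use the following known limit. In each model there is a positive continuous function $\varphi$ on $[t_g,\infty)$ such that, for every $t\geq0$,
$$B_n(t)\to\int_{t_g}^{t\vee t_g}\varphi(s)\,ds\qquad\text{in probability.}\tag{1}$$
See [10, Theorems 1.2 and 1.5], and [12, Theorems 1 and 2] with the convergence of flows described in §2.1 there. Fires of size one, which [12] does not count, contribute $O(\lambda)$ in expectation.

The limit (1) does not say how large the fires are. We distinguish three regimes, each with a size scale $s_n$ and a window scale $\delta=\delta_n$.

| Regime | Lightning rate | $s_n$ | $\delta$ |
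|---|---|---|---|
| I | $n\lambda^3\to\infty$ | $\lambda^{-2}$ | $\lambda$ |
| II | $n\lambda^3\to1$ | $n^{2/3}$ | $n^{-1/3}$ |
| III | $n\lambda^3\to0$ | $(n/\lambda)^{1/2}$ | $(n\lambda)^{-1/2}$ |

In regime II any other positive limit can be absorbed into $r$.

### Previous work

Let $nv_k^n(t)$ be the number of vertices in components of size $k$ at time $t$. Put $m_j(t)=\sum_k k^jv_k^n(t)$, and let $C_{\max}(t)$ be the largest component size. Ráth [10, Conjecture 1.1] conjectured the following for frozen percolation with $\lambda=n^{-\alpha}$, $0<\alpha<1$.

* For each fixed $t>t_g$,
$$\mathbb E m_1(t)=n^{\alpha+o(1)},\qquad \frac{\mathbb E m_2(t)}{\mathbb E m_1(t)}=s_nn^{o(1)},\qquad \mathbb E C_{\max}(t)=s_nn^{o(1)}.$$
* For $t_g<t_1<t_2$, the size-biased empirical distribution of the sizes of the fires in $[t_1,t_2]$, rescaled by $s_n$, converges to a probability law on $(0,\infty)$.

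He supported this with two iterated limits [10, Theorems 1.8 and 1.9]. They concern the limiting equations at $\alpha=0$ and $\alpha=1$, and give a Gamma law and a size-biased Rayleigh law. He also predicted that the forest fire model lies in the same universality class.

The strongest previous result I know of is due to Ráth, Szőke and Yeo [11]. They treat frozen percolation from the empty graph with $(\log n)^{4/3}n^{-1/3}\ll\lambda\ll1$. They prove Ornstein–Uhlenbeck fluctuations for the distance to criticality, and a tempered stable limit for its increments, which is a local form of the Gamma law. They leave regimes II and III as conjectures. For the forest fire model, [2, 3, 12] describe component densities, the cluster of a tagged vertex, vertex ages and the local limit, but not the scale of the fires.

### Results

Let $\Psi(s)=\mathbb E e^{s\mathcal A}$, where $\mathcal A$ is the area under a standard Brownian excursion. For $\gamma,x>0$ put
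$$f_\gamma(x)=\frac{\gamma\,\Psi(x^{3/2})}{\sqrt{2\pi x\,(1+x/(2\gamma))}}\exp\Big(-\frac{\gamma^2x}2-\frac{\gamma x^2}4-\frac{x^3}{24}\Big).\tag{2}$$
We will see that this is a probability density. Let $\Xi_\gamma$ have this density, and let $\chi_j$ be the norm of a standard Gaussian vector in $\mathbb R^j$. With $\varphi=\varphi(t)$ and $r=r(t)$, define
$$X_t=\frac{\varphi}{r^2}\chi_1^2\ \ \text{(I)},\qquad X_t=\varphi^{1/3}\,\Xi_{r\varphi^{-1/3}}\ \ \text{(II)},\qquad X_t=\sqrt{2\varphi/r}\;\chi_3\ \ \text{(III)}.$$
Fix $T>t_g$. All three theorems hold for **both models**.

**Theorem 1.** In each regime, summing over the fires with times $t\in[t_g,T]$ and sizes $W$,
$$\sum\frac Wn\,\boldsymbol\delta_{(t,W/s_n)}\longrightarrow\varphi(t)\,dt\;\mathbb P(X_t\in dx)$$
in probability, for weak convergence on $[t_g,T]\times(0,\infty)$.

**Theorem 2.** Let $\lambda=n^{-\alpha}$ with $0<\alpha<1$, and fix $t>t_g$. There are $c,C>0$ such that, for large $n$, each of
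$$\lambda\,\mathbb E m_1(t),\qquad \lambda\,\mathbb E m_2(t)/s_n,\qquad \mathbb E C_{\max}(t)/s_n$$
lies between $c$ and $(\log n)^C$.

These two theorems prove every part of Ráth's conjecture.

Section 2 defines a statistic $y_t$ that measures the distance to criticality. For frozen percolation from the empty graph on $n$ vertices, $y_t=q_t(tq_t-1)$, where $q_t$ is the surviving fraction.

**Theorem 3.** For each fixed $t>t_g$, the sequence $y_t/\delta$ is tight. The occupation measure $dt\,\boldsymbol\delta_{y_t/\delta}(du)$ on $[t_g,T]\times\mathbb R$ converges in probability to $dt\,p_t(du)$, where
$$p_t=\boldsymbol\delta_{-r}\ \ \text{(I)},\qquad p_t=\mathcal N\Big(-r,\frac{\varphi}{2r}\Big)\ \ \text{(II)},\qquad p_t=\mathcal N\Big(0,\frac{\varphi}{2r}\Big)\ \ \text{(III)}.$$

We do not address the process-level limits studied and conjectured in [11].

### Method

We follow Marzouk's treatment of fires on Cayley trees [8, §§4–5]. He stops the dynamics at a fire and uses the fact that the unburnt part is again a uniform forest, so that the next fire is a size-biased pick from a static model. This lets him treat the regimes on both sides of the transition directly, without interchanging limits.

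Here the static model is the age-driven random graph of Crane, Ráth and Yeo [3]. Its parameter is infinite-dimensional. We extract from it a single statistic $y$, which rises at speed about $\varphi$ and falls by about $W/n$ at a fire of size $W$. This extends the window process of [7, 11]. We then compute the law of one size-biased pick, and balance the upward and downward crossings of each level of $y$. The exploration estimates are in the spirit of [1, 9], and the use of occupation measures follows [6].

Constants $c,C>0$ may change from line to line and depend on $T$, $r$ and the initial data. Inequalities are asserted for large $n$.

## 2. The distance to criticality

The *blocks* are the initial components, born at time $0$, and, in the forest fire model, the singletons created by fires. A fire destroys all blocks in the struck component. A *configuration* lists the sizes $w_i\le k_0$ and ages $a_i\in[0,T]$ of the current blocks. We allow any configuration with $\sum w_i\le n(\sum v_k+1+2/T)$. Put
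$$K_{ij}=w_iw_j(a_i\wedge a_j)/n .$$

**Lemma 4** (compare [3, 11]). Given the history of the configuration, distinct blocks $i,j$ are adjacent independently, with probability $1-e^{-K_{ij}}$.

*Proof.* This holds at time $0$. Between strikes, each pair gains edges at rate $w_iw_j/n=dK_{ij}/dt$. The strike rates depend only on the configuration. At a strike, the event that the struck component is a given set $D$ depends only on the pairs meeting $D$, so the other pairs keep their law. Newborn blocks have age zero and no edges. ∎

Let $\mathbf P=n^{-1}\sum_iw_i\mathbf P_i$, where under $\mathbf P_i$ the random graph is rooted at $o=i$. This is a measure of bounded total mass, and we write $\mathbf E$ for its integral. Let $W$ be the number of vertices in the root component. By Lemma 4, the configuration is a Markov process whose fires have intensity $r(t)\lambda n\,\mathbf P$. The conditional expectation of $m_j(t)$ is $\mathbf EW^j$.

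Let $\pi=n^{-1}\sum_iw_i^2\boldsymbol\delta_{a_i}$, and define $\theta$ by
$$\theta(a)=1-\int(b-a)_+\theta(b)\,\pi(db),\qquad a\ge0 .\tag{3}$$
The $k$th power of this Volterra operator has supremum norm at most $C^k/k!$. So $\theta$ is well defined, bounded by $C$ and $C$-Lipschitz. The resolvent identity shows that changing $\pi$ to $\tilde\pi$ changes $\theta$ and $\theta'$ by at most $C\|\pi-\tilde\pi\|_{TV}$.

Extend $\theta$ to negative arguments with slope $1$, and let $z$ be its largest zero. Write $\langle f,g\rangle=n^{-1}\sum_if_ig_i$, and set
$$\varepsilon=-\theta(0),\quad\psi_i=w_i\theta(a_i),\quad\beta=\langle w,\psi\rangle,\quad\kappa=\langle\psi^2,\psi\rangle,\quad\hat\varphi=\frac{\beta^3}\kappa,\quad y=\frac{\hat\varphi\,\varepsilon}\beta .$$
Equation (3) gives
$$\theta(a)+\varepsilon=\int(a\wedge b)\theta(b)\,\pi(db)\quad(a\geq 0),\qquad\text{so}\qquad K\psi=\psi+\varepsilon w.\tag{4}$$

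Between fires, $\psi,\beta,\kappa$ are constant, $\varepsilon$ has speed $\beta$, and $y$ has speed $\hat\varphi$. The speed of $z$ is $1$ when $z\ge0$. When $z<0$ we have $z=\varepsilon$. Blocks of age zero do not affect $\theta$.

Fix a sequence $\eta=\eta_n\to0$, to be chosen in Section 5. Call a configuration *regular* if $|z|\le\eta$.

**Lemma 5.**

(a) Removing blocks never increases $z$.

(b) In a regular configuration, $\beta\asymp\kappa\asymp1$ and $(K\psi)_i\asymp(Kw)_i\asymp a_i$. The numbers $\varepsilon,y,z$ have the same sign and comparable size.

(c) Remove a set $D$ of blocks, of total size $W$, from a regular configuration, and possibly add $W$ newborn singletons. Mark the new quantities with a tilde. Then $\beta$ and $\kappa$ change by $O(W/n)$, and
$$\varepsilon-\tilde\varepsilon=\frac1{n\beta}\sum_{i\in D}\psi_i^2+O\Big(\Big(\eta+\frac Wn\Big)\frac Wn\Big),\tag{5}$$
$$c(\varepsilon-\tilde\varepsilon)-C\eta W/n\le z-\tilde z\le C_1W/n .\tag{6}$$

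*Proof.* (a) We have $\theta''=-\theta\pi$ on $(0,\infty)$. To the right of $\max(z,\tilde z,0)$, the Wronskian $\tilde\theta\theta'-\theta\tilde\theta'$ has derivative $-\theta\tilde\theta(\pi-\tilde\pi)\le0$, and it vanishes beyond $T$. So $\theta/\tilde\theta$ is nondecreasing there and ends at $1$, which gives $\theta\le\tilde\theta$. Evaluating at the left endpoint rules out $\tilde z>z$.

(b) On $[z_+,T]$ the function $\theta$ is concave and rises from at most $\eta$ to $1$. Hence $\theta(a)-\theta(z_+)\ge(a-z_+)/(2T)$ there. On $[0,\eta]$ we have $|\theta|\le C\eta$, so $\theta'(a+)=\int_{b>a}\theta\,d\pi=\beta+O(\eta)$.

Therefore $\beta\ge c$, $\theta'\ge c$ on $(-\infty,\eta]$, and $\theta(a)-\theta(0)\ge ca$ on $[0,T]$. This gives $\varepsilon\asymp z$ and $ca_i\le(K\psi)_i\le C(Kw)_i\le Ca_i$. Finally, $\psi\ge-C\eta$, $\beta\ge c$ and Hölder's inequality give $\kappa\ge c$.

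(c) The first claim follows from the stability of (3). For (5) we may ignore the newborns. Applying (4) to both measures gives
$$\beta(\varepsilon-\tilde\varepsilon)=\int\theta\tilde\theta\,d(\pi-\tilde\pi)+\varepsilon(\beta-\tilde\beta),$$
which implies (5). For (6), note that $z-\tilde z\asymp-\theta(\tilde z)=(\tilde\theta-\theta)(\tilde z)$. The last quantity is $O(W/n)$, and it equals $\varepsilon-\tilde\varepsilon+O(\eta W/n)$. ∎

## 3. Exploring one fire

In Sections 3 and 4 all configurations are regular.

We explore the root component with a queue, which initially contains $o$. Serving block $i$ takes time $(Kw)_i$. During this service, each undiscovered block $j$ is discovered, and joins the queue, at rate $q_j=K_{ij}/(Kw)_i$. This produces the correct edge probabilities. We have $q_j\le C/n$, and $\sum_jq_jw_j=1$ when the sum is over all blocks. Stop all processes at the time $\tau$ when the queue empties.

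Let $D_s(f)$ be the sum of $f$ over the discovered blocks. Let $H_s(f)$ be the same sum with each block weighted by the completed fraction of its service. Put $A_s=D_s-H_s$ and $W_s=D_s(w)$. For $s\le\tau$ we have $s=H_s(Kw)\le CW_s\le Cn$.

For $\|f\|_\infty\le C$, compensation gives
$$D_s(f)=f_o+H_s(Kf)-R_s(f)+M_s(f),\qquad R_s(f)=\int_0^s\sum_{j\text{ discovered}}q_jf_j\,dv .\tag{7}$$
Here $M(f)$ is a martingale with bounded jumps and bounded jump rate, and $|R_s(f)|\le CsW_s/n$.

Put $S_s=A_s(K\psi)$. It is positive before $\tau$ and zero at $\tau$. By (4) and (7), for $s\le\tau$,
$$W_s=w_o+s-R_s(w)+M_s(w),\qquad S_s=\psi_o+\varepsilon W_s-R_s(\psi)+M_s(\psi).\tag{8}$$
Note that $\mathbf E\psi_o=\beta$.

**Lemma 6.** There is a nondecreasing process $N\geq 0$, stopped at $\tau$, such that
$$\mathbf EN_s^2\le C\,\mathbf E(\tau\wedge s),\qquad\mathbf P(N_s>x)\le C\,\frac{\mathbf E(\tau\wedge s)}{x^2}\,e^{-cx^2/s}\quad(0<x\le s),\tag{9}$$
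and such that, with $e_s=1+N_s+|\varepsilon|s+s^2/n$, for all $s\le\tau$,
$$W_s=s+O(e_s),\qquad D_s(\psi^2)=\kappa s/\beta+O(e_s),\tag{10}$$
$$S_s=\frac\beta{\hat\varphi}\Big(ys-\frac{s^2}{2n}\Big)+M_s(\psi)+O\big(1+(|\varepsilon|+W_s/n)e_s\big).\tag{11}$$

*Proof.* Let $V_{ij}=w_iw_j(a_j-a_i)_+/n$ and $G=(I+V)^{-1}$. As for (3), $\|G\|_\infty\le C$. Since $a_i\wedge a_j=a_j-(a_j-a_i)_+$,
$$(I-K)Gf=f-c_fw,\qquad c_f=\langle wa,Gf\rangle .$$
Pairing with $\psi$ and using (4) gives $c_f=\langle f,\psi\rangle/\beta+O(|\varepsilon|)$. Equation (7), applied to $Gf$, becomes
$$D_s(f)-c_fW_s=(Gf)_o-A_s(KGf)-R_s(Gf)+M_s(Gf).\tag{12}$$
By Lemma 5(b), $|A_s(KGf)|\le CS_s$.

Put $f_1^x=w\psi1_{\{a>x\}}$, $f_2^x=w1_{\{a>x\}}$ and $M_s^*=\sup_{v\le s}|M_v|$. Define
$$N_s=M_s^*(w)+M_s^*(\psi)+M_s^*(G(\psi^2))+\int_0^T\big[M_s^*(Gf_1^x)+M_s^*(Gf_2^x)\big]dx .$$
By (8), $W_s\le C+s+N_s$. Using (8) again, $|W_s-s|+S_s\le Ce_s$. Now (12) gives
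$$\sup_{v\le s}\big|D_v(f)-v\langle f,\psi\rangle/\beta\big|\le Ce_s+M_s^*(Gf),\tag{13}$$
and (10) follows.

For (11), write $a_i\wedge a_j=\int_0^T1_{\{a_i>x\}}1_{\{a_j>x\}}dx$. Then
$$nR_s(\psi)=\int_0^T\!\!\int_0^sD_v(f_1^x)\,dH_v(f_2^x)\,dx .$$
Let $p_k^x=\langle f_k^x,\psi\rangle/\beta$. By (13), replacing $D_v(f_1^x)$ by $p_1^xv$ costs $O(W_se_s)$. After integration by parts we are left with
$$\int_0^Tp_1^x\int_0^s\big[H_s(f_2^x)-H_v(f_2^x)\big]dv\,dx .$$
Since $\int_0^TA_v(f_2^x)dx=A_v(wa)\le CS_v$, we may replace $H$ by $D$ and apply (13), at a cost $O(se_s)$. Finally,
$$\int_0^Tp_1^xp_2^x\,dx=\langle\psi^2,K\psi\rangle/\beta^2=\kappa/\beta^2+O(|\varepsilon|).$$
Thus $R_s(\psi)=\kappa s^2/(2\beta^2n)+O(W_se_s/n)$, which gives (11).

The first bound in (9) is Doob's inequality. For the second, let $M$ be one of the martingales in $N$, and let $0<\xi\le1$. The drift of $\cosh\xi M$ is at most $C\xi^2\cosh\xi M$ before $\tau$. Gronwall's lemma gives
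$$\mathbf E(\cosh\xi M_s-1)\le C\xi^2\,\mathbf E(\tau\wedge s)\,e^{C\xi^2s}.$$
By Doob's inequality for $|\sinh(\xi M/2)|$ and Jensen's inequality, the same bound holds for $\mathbf E\sinh^2(c\xi N_s)$. Now use $\sinh^2v\ge cv^2e^v$ and Markov's inequality, with $\xi$ a small multiple of $x/s$. ∎

**Lemma 7.** For every stopping time $\rho\le\tau$ and every $s\ge1$,
$$\mathbf E[(\tau-\rho)\wedge s\mid\mathcal F_\rho]\le CS_\rho(\sqrt s+z_+s).\tag{14}$$
For all $s>0$,
$$\mathbf E(\tau\wedge s)+\mathbf E(W\wedge s)\le C(\sqrt s+z_+s).\tag{15}$$
There is a constant $C_0$ such that
$$\mathbf P(W>k)\le Cnk^{-2}e^{-ck^3/n^2}\qquad\text{for }k\ge C_0(n^{2/3}+nz_+).\tag{16}$$
If $z<0$, then also
$$\mathbf EW\le C/|z|,\qquad\mathbf P(W>k)\le Ck^{-1/2}e^{-cz^2k}\quad\text{for }k\ge C_0z^{-2}.\tag{17}$$

*Proof.* Put $\ell=K\psi\ge0$. The process $S$ jumps by $\ell_j$ at rate at most $q_j$. While $i$ is served, $S$ decreases at speed
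$$\ell_i/(Kw)_i=\sum_jq_j\ell_j-\varepsilon\ge c.$$
In particular $\sum_jq_j\ell_j^2\ge c$. So for $0<\xi\le2$, the drift of $1-e^{-\xi S}$ is at most $e^{-\xi S}(\xi\varepsilon-c\xi^2)$.

Choose $\xi=s^{-1/2}+C\varepsilon_+$, with $C$ large enough that this drift is at most $-c\xi^2e^{-\xi S}$. Given $\mathcal F_\rho$, the mean of $1-e^{-\xi S_{\rho+v}}$ is then at most $\xi S_\rho$ for every $v$. The mean of $\int_\rho^\tau e^{-\xi S_v}dv$ is at most $CS_\rho/\xi$. Integrating the first bound over $v\le s$ and adding the second proves (14).

For $s\geq1$, (15) follows from (14), because $W\wedge s\le W_s+s1_{\{\tau>s\}}$ and $\mathbf EW_s\le C+\mathbf E(\tau\wedge s)$. It is trivial for $s<1$.

For (16) we may assume $k\le Cn$. Take $s=c_0k$ and $x=c_0s^2/n$, with $c_0$ small. Suppose $N_s\le x$ and $\tau>s$. Then $e_s\le Cc_0s$ and $W_s\le3s$, so (11) gives
$$S_s\le C+Cz_+s-cs^2/n.$$
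This is negative if $C_0$ is large, a contradiction. So $N_s\le x$ forces $\tau\le s$ and $W\le3s<k$. Now apply (9), noting that $\mathbf E(\tau\wedge s)\le Cs^2/n$ by (15).

If $z<0$, then $\psi>0$, so (8) gives $S_s\le\psi_o-|z|W_s+M_s(\psi)$. Optional stopping at $\tau$ gives the first bound in (17). For the second, use $W_s\ge cs$ and repeat the previous argument with $x=c_0|z|s$. ∎

## 4. The limit law of one fire

For $u\in\mathbb R$ and $g\ge0$, define a measure on $(0,\infty]$ by
$$\nu_{u,g}(dx)=\frac{\Psi(gx^{3/2})}{\sqrt{2\pi x^3}}\exp\Big(-\frac12\int_0^x(u-gv)^2dv\Big)dx+2u_+1_{\{g=0\}}\boldsymbol\delta_\infty(dx).$$
For $g=1$ this is the size-biased form of the Janson–Spencer intensity [5].

The area $\mathcal A$ is distributed as the integral of the norm of a three-dimensional Brownian bridge. This functional has Cameron–Martin Lipschitz constant $12^{-1/2}$, so Gaussian concentration gives
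$$\Psi(s)\le e^{Cs+s^2/24},\qquad s\ge0.\tag{18}$$

Let $\zeta_{h,u}$ be the first zero of $h+B_v+uv-gv^2/2$, where $B$ is a Brownian motion and $h>0$. Without drift, the path conditioned on its first zero is a three-dimensional Bessel bridge. By Girsanov's theorem and integration by parts, $\zeta_{h,u}$ therefore has density
$$\frac h{\sqrt{2\pi x^3}}\,\Psi_h(x)\exp\Big(-\frac{h^2}{2x}-uh-\frac12\int_0^x(u-gv)^2dv\Big).\tag{19}$$
Here $\Psi_h(x)$ is the mean of $e^{g\cdot\text{area}}$ for the Bessel bridge from $h$ to $0$ of length $x$. It does not depend on $u$. The triangle inequality in $\mathbb R^3$ shows that $\Psi_h(x)=\Psi(gx^{3/2})e^{O(ghx)}$.

The probability that $\zeta_{h,u}=\infty$ is $1-e^{-2u_+h}$ if $g=0$, and $0$ otherwise. By (18) and dominated convergence,
$$h^{-1}\mathbb P(\zeta_{h,u}>x)\to\nu_{u,g}((x,\infty])\qquad(h\downarrow0),\tag{20}$$
locally uniformly in $u\in\mathbb R$ and $x>0$.

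**Proposition 8.** Consider a sequence of regular configurations.

(a) Suppose $\hat\varphi\to\varphi$, $m\to\infty$, $my\to u\in\mathbb R$ and $\varphi m^3/n\to g<\infty$. Then for each $x>0$, both $m\mathbf P(\tau>\varphi m^2x)$ and $m\mathbf P(W>\varphi m^2x)$ tend to $\nu_{u,g}((x,\infty])$.

(b) Suppose $ny^3\to+\infty$. Then for each $b\in(0,1)$, both $\mathbf P(W>bny)$ and $\mathbf P(|W-2ny|<bny)$ are asymptotic to $2y$. The same holds for $\tau$.

*Proof.* (a) Put $\zeta=\tau/(\hat\varphi m^2)$ and
$$X(v)=S_{\hat\varphi m^2v}/(\beta m),\qquad Z(v)=M_{\hat\varphi m^2v}(\psi)/(\beta m).$$
For $s=O(m^2)$, (9) and (15) give $\mathbf P(N_s>m^{3/2})=O(m^{-2})$. Outside this event, (10) and (11) give, uniformly for bounded $v\le\zeta$,
$$X(v)=Z(v)+uv-gv^2/2+o(1),\qquad[Z]_v=v+o(1),\qquad\frac{W_{\hat\varphi m^2v}}{\hat\varphi m^2}=v+o(1).\tag{21}$$
In particular it suffices to treat $\tau$.

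Fix a small $h>0$. Let $\rho$ be the first time that $X\ge h$, and let $\Omega=\{\rho\le\zeta\wedge h\}$. Stop (8) at the rescaled time $\rho\wedge\zeta\wedge h$. By (15), the discovered size at that time has $\mathbf E$-integral at most $C+Cm\sqrt h$. Since $|\varepsilon|+m^2/n=O(1/m)$, we get
$$m\,\mathbf EX(\rho\wedge\zeta\wedge h)=1+O(\sqrt h)+o(1).$$
On $\Omega$ the stopped value is $h+o(1)$. Off $\Omega$ it is at most $h1_{\{\zeta>h\}}$, and $m\mathbf P(\zeta>h)\le Ch^{-1/2}$. Hence
$$mh\,\mathbf P(\Omega)=1+O(\sqrt h)+o(1).$$
Applying (14) at the rescaled time $h$ also gives $m\mathbf P(\zeta>x,\Omega^c)\le C_x\sqrt h$.

Condition on $\Omega$, and continue $Z(\rho+\cdot)-Z(\rho)$ after extinction by an independent Brownian motion. Its jumps are $O(1/m)$, and (21) holds with conditional probability tending to one. By the martingale central limit theorem [4, Theorem 7.1.4], it converges to Brownian motion.

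Until extinction, $X(\rho+v)$ equals this martingale plus $h+(u-g\rho)v-gv^2/2+o(1)$, where $0\le\rho\le h$. Brownian motion with smooth drift becomes negative immediately after it first hits zero. So all limit points of $\mathbf P(\zeta>x\mid\Omega)$ lie between $\mathbb P(\zeta_{h,u-gh}>x)$ and $\mathbb P(\zeta_{h,u}>x-h)$. Let $h\downarrow0$ and use (20).

(b) Pass to a subsequence along which $\hat\varphi$ converges, and apply (a) with $m=1/y$. Both $\mathbf P(\tau>xy^{-2})/y$ and $\mathbf P(W>xy^{-2})/y$ tend to $2$ as $n\to\infty$ and then $x\to\infty$. Since $ny\gg y^{-2}$, this gives the upper bounds.

Fix a small $b'>0$. Summing (9) over dyadic scales gives, for $x\ge1$,
$$\mathbf P\big(N_s>b'ys\text{ for some }s\ge xy^{-2}\big)\le Cy/(b'^2x).$$
Suppose this event fails and $\tau>xy^{-2}$. At $s=\tau\wedge3ny$ we have $e_s=o(s)$, so (11) gives
$$\frac{S_s}{ys}=\frac\beta{\hat\varphi}\Big(1-\frac s{2ny}\Big)+O(b')+o(1).$$
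As $S\ge0$, we must have $s=\tau$. Then $S_\tau=0$ gives $\tau=2ny(1+O(b'))$, and (10) gives $W\sim\tau$. This proves the lower bounds. ∎

Define the finite measure
$$\mu(dx)=\lambda\,\mathbf E[W;\,W/s_n\in dx].$$
Then $r(t)\mu$ is the rate at which mass burns, resolved by fire size. Let $\mathcal I=(-\infty,0)$ in regime I, and $\mathcal I=\mathbb R$ otherwise.

**Corollary 9.** If $\hat\varphi\to\varphi$ and $y/\delta\to u\in\mathcal I$, then $\mu$ converges weakly on $(0,\infty)$ to the measure $\mu_{\varphi,u}$ given by:

* (I) $\varphi/|u|$ times the law of $\varphi\chi_1^2/u^2$;
* (II) the image of $\varphi x\,\nu_{u,\varphi}(dx)$ under $x\mapsto\varphi x$;
* (III) $4u^2\boldsymbol\delta_{2u}$ if $u>0$, and zero otherwise.

*Proof.* For vague convergence in I and II, use Proposition 8(a) with $m=1/\delta$. In III use Proposition 8(b) if $u>0$. If $u\le0$, use (15) and $\lambda\sqrt{s_n}\to0$. Tightness at $0$ follows from (15). Tightness at infinity follows from (17) in I, and from (16) otherwise. ∎

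The map $(\varphi,u)\mapsto\mu_{\varphi,u}$ is weakly continuous. Since the corollary applies to arbitrary sequences, the convergence is locally uniform.

## 5. The window at fixed times

By (1), at time $t_g$ the measure $\pi$ converges in total variation, in probability, to $t_g^{-1}\boldsymbol\delta_{t_g}$. The corresponding solution of (3) is $\min(a/t_g,1)$, so $z_{t_g}\to0$ in probability. Choose $\eta\to0$ such that
$$\eta\ge\sqrt\delta\qquad\text{and}\qquad\mathbb P(|z_{t_g}|>\eta/2)\to0 .$$

Let $\sigma_+$ be the first time that $z\ge\eta$, and let $\mathcal L$ be the generator of the configuration process. For a large constant $L$, define
$$(z_*,s_*)=(-\lambda/L,\ L^2/\lambda^2)\ \text{ in I},\qquad(z_*,s_*)=(L\delta,\ n\delta)\ \text{ in II and III}.$$
Put $d=s_*/n$ and $U=(z-z_*)/d$. Note that $d\le\delta$, $\lambda\le2\delta$ and $n\delta^3\ge1$ in all regimes.

**Lemma 10.** For each $b\ge1$, if $L$ is large enough, then
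$$\sup_{t\le T}\mathbb E[e^{bU_t};t<\sigma_+]\le C_b,\qquad\mathbb P(\sigma_+\le T)\le C_b\,d^{-1}e^{-1/(2\sqrt d)} .$$

*Proof.* We first show that, for $z_*\le z\le\eta$,
$$\mathbf P(\tau>s_*)\ge c(s_*^{-1/2}+z_+),\tag{22}$$
with $c$ independent of $L$. By Proposition 8(b), $\mathbf P(\tau>ny)\ge y$ once $ny^3$ exceeds a fixed constant. For large $L$ this gives (22) in II and III.

In I, take $m=\sqrt{s_*}$. Pass to a subsequence along which $\hat\varphi\to\varphi$ and $my\to u\in[-C,\infty]$. If $u=\infty$, the same argument applies. Otherwise use Proposition 8(a) and $\nu_{u,0}((1/\varphi,\infty])\ge c(1+u_+)$.

By (9) and (15), $\mathbf P(N_{s_*}>s_*^{3/4})$ is negligible compared with the right side of (22). Suppose that $\tau>s_*$ and $N_{s_*}\le s_*^{3/4}$. By (5), (6) and (10), removing the blocks discovered by time $s_*$ lowers $z$ by at least $cd$. By Lemma 5(a), so does the whole fire. By (22), such fires occur at rate at least $cL/d$.

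No fire raises $z$, and the speed of $z$ is bounded. Hence, before $\sigma_+$ and for large $L$,
$$d\,\mathcal Le^{bU}\le e^{bU}\big(Cb-cL1_{\{U\ge0\}}\big)\le C_b-e^{bU}.$$
We have $U_0<0$ and $U_{\sigma_+}\ge\eta/(2d)\ge1/(2\sqrt d)$. Both claims now follow from Dynkin's formula. ∎

Let $\sigma$ be the first time after $t_g$ that $|z|\ge\eta$. If $\sigma_+\le t_g$ or $|z_{t_g}|>\eta/2$, set $\sigma=t_g$ instead. With $C_1$ from (6), define
$$Q=\lambda\,\mathbf E\big[We^{C_1W/(n\delta)}\big].$$
This dominates the total mass of $\mu$.

**Lemma 11.** We have $\mathbb P(\sigma\le T)\to0$. For every $t_1>t_g$,
$$\sup_{t_g\le t\le T}\mathbb E[Q_t^2;t<\sigma]\le C,\qquad\sup_{t_1\le t\le T}\mathbb E[e^{|z_t|/\delta};t<\sigma]\le C.\tag{23}$$
Moreover, $y_t/\delta$ is asymptotically tight in $\mathcal I$, uniformly in $t\in[t_1,T]$.

*Proof.* Sum (16) over dyadic scales, using $n\delta\ge n^{2/3}$. For $k\ge C_0(n^{2/3}+nz_+)$, the part of $Q$ coming from $\{W>k\}$ is then at most $C\lambda n/k$. Taking the smallest such $k$ and using (15),
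$$Q\le Ce^{Cz_+/\delta}\lambda(n^{1/3}+nz_+^2).\tag{24}$$
If $z<0$, taking $k=L'n\delta$ with $L'\ge C_0$ and using (17),
$$Q\le Ce^{C_1L'}\delta/|z|+C/L'.\tag{25}$$

It follows that $Q\le C_Le^{C_2U_+}$, with $C_2\ge1$ independent of $L$. In II and III this is immediate from (24). In I, use (25) when $z\le z_*/2$. When $z>z_*/2$, use (24) together with $U\ge n\lambda^3/(2L^3)$ and $z_+\le dU$. Lemma 10 with $b=2C_2$ now gives the first bound in (23). We keep this choice of $b$ and $L$.

Put $F=e^{-z/\delta}$. In a regular configuration the speed of $z$ is at least $c$, so (6) gives $\delta\mathcal LF\le F(-c+CQ)$. By (25), $CQ\le c/2$ when $z/\delta$ is below a sufficiently negative constant. Above that constant, $F$ is bounded. Therefore
$$\delta\mathcal LF\le-cF/2+CQ .$$
Dynkin's formula gives
$$\mathbb E[F_t;t<\sigma]\le C+e^{(\eta-c(t-t_g))/(2\delta)}.$$
It also bounds the probability of leaving through $-\eta$ during $(t_g,T]$ by $e^{-\eta/\delta}(e^{\eta/(2\delta)}+C/\delta)$, which tends to $0$.

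Together with Lemma 10, this proves $\mathbb P(\sigma\le T)\to0$ and the second bound in (23). In regime I, Lemma 10 also gives $\mathbb P(z_t>z_*/2)\to0$ uniformly in $t$, so tightness holds in $(-\infty,0)$. ∎

## 6. The critical balance equation

Write $\nu_u=\nu_{u,1}$, let $\nu_u(x)$ be its density, and put $\bar\nu_u(x)=\nu_u((x,\infty))$. The exponent in its definition is
$$\frac12\int_0^x(u-v)^2dv=\frac{u^3-(u-x)^3}6=\frac{x^3}{24}+\frac x2\Big(u-\frac x2\Big)^2.\tag{26}$$
For $\gamma>0$, define
$$\mathcal Tp(w)=\gamma\int_{u>w}\bar\nu_u(u-w)\,p(du).$$

**Proposition 12.** The only probability measure with $p(dw)=\mathcal Tp(w)\,dw$ is $p=\mathcal N(-\gamma,1/(2\gamma))$. For this measure, $\gamma x\int\nu_u(x)\,p(du)=f_\gamma(x)$, and $\int_0^\infty f_\gamma=1$.

*Proof.* By (18) and (26),
$$\nu_u(x)\le x^{-3/2}e^{Cx^{3/2}-x(u-x/2)^2/2}\le Ce^{C|u|^{3/2}}x^{-3/2}.\tag{27}$$

*The Gaussian is a solution.* For $g=1$, the density (19) integrates to one. Multiply this identity by $e^{uh}/h$, subtract the corresponding identity for $u'$, and let $h\downarrow0$. Dominated convergence gives
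$$\int_0^\infty\big(\nu_u(x)-\nu_{u'}(x)\big)dx=u-u'.\tag{28}$$
The Gaussian density $p(v)$ is proportional to $\exp\big((v^3-(v+2\gamma)^3)/6\big)$. So (26) gives the reflection identity
$$p(v+x)\,\nu_{v+x}(x)=p(v)\,\nu_{-2\gamma-v}(x).$$
Let $f\in C_c^\infty(\mathbb R)$. Integrating first in $u$, and then using (28), we obtain
$$\begin{aligned}\int f'\,\mathcal Tp&=\gamma\iint p(u)\,[f(u)-f(u-x)]\,\nu_u(x)\,du\,dx\\&=\gamma\iint f(v)p(v)\,[\nu_v(x)-\nu_{-2\gamma-v}(x)]\,dv\,dx\\&=\int2\gamma(v+\gamma)f(v)p(v)\,dv=\int f'p .\end{aligned}$$
Thus $\mathcal Tp-p$ is constant. By (27) it tends to zero at $+\infty$, so it vanishes.

A Gaussian integration using (26) gives (2). Finally, $\int f_\gamma=\int\mathcal Tp=1$.

*Regularity of solutions.* Let $p$ be any solution, identified with its density $\mathcal Tp$. By the first bound in (27), $\nu_u(u-w)$ is bounded for $w$ in a compact interval $[a,b]$ and $u\ge b+1$. The contribution of these $u$ to $\mathcal Tp$ is finite almost everywhere, so it is Lipschitz on $[a,b]$. Hence
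$$p(w)\le C+C\int_w^{b+1}(u-w)^{-1/2}p(u)\,du,\qquad w\in[a,b].$$
Substituting the analogous bound on $[a,b+1]$ into the integral shows that $p$ is locally bounded. On compact sets the kernel is $O((u-w)^{-1/2})$, and its $w$-derivative is $O((u-w)^{-3/2})$. So $p$ is locally Hölder continuous of order $1/2$.

*Uniqueness.* Let $q=p_1-p_2$ be the difference of two solutions. Put $j(u,v)=\gamma\nu_u(u-v)>0$ for $v<u$. Fix $R>0$, and let $O=\{q>0\}\cap(-R,R)$. For each component $J=(a,b)$ of $O$, the equation $q=\mathcal Tq$ gives
$$q(b)-q(a)=\mathrm{In}_J^+-\mathrm{In}_J^--\mathrm{Out}_J,\tag{29}$$
where
$$\mathrm{In}_J^\pm=\iint_{u>b,\ v\in J}q_\pm(u)j(u,v)\,du\,dv,\qquad\mathrm{Out}_J=\iint_{u\in J,\ v<a}q(u)j(u,v)\,du\,dv .$$
The function $q$ vanishes at every endpoint other than $\pm R$. Hölder continuity therefore gives $\mathrm{Out}_J\le C_R|J|$ for all but at most one $J$, so $\sum\mathrm{Out}_J<\infty$.

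Up to null sets, a pair $(u,v)$ that contributes to some $\mathrm{In}_J^+$ either has $u>R$ or contributes equally to some $\mathrm{Out}_{J'}$. So $\sum\mathrm{In}_J^+\le\sum\mathrm{Out}_J+\mathcal T|q|(R)$. Summing (29) yields
$$\iint_{v\in O,\ u>v}q_-(u)j(u,v)\,du\,dv\le(p_1+p_2)(R)+(p_1+p_2)(-R).$$
The right side tends to zero along some sequence $R\to\infty$. Hence there is no pair $v<u$ with $q(v)>0>q(u)$. The same holds for $-q$. So $q$ has constant sign, and $\int q=0$ gives $q=0$. ∎

## 7. Proof of Theorems 1 and 3

We work on $\{\sigma>T\}$, and stop at $\sigma$ when taking expectations. We may generate each fire by the exploration of Section 3.

**Step 1: level crossings.** Recall that $y=\varepsilon\beta^2/\kappa$. By Lemma 5(c) and (10), a fire lowers $y$ by
$$\frac Wn+O\Big(\frac{1+N_\tau}n+\Big(\eta+\frac Wn\Big)\frac Wn\Big).$$
The sum of these errors over $[t_g,T]$ tends to zero in probability. For the first term, $\mathbf EN_\tau\le C(\mathbf EW)^{1/2}$, so by (23) its expected sum is $O(\sqrt\lambda)$. For the second, (1) shows that $\sum W/n$ is tight and that $\max W/n\to0$ in probability.

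Let $f_n$ be uniformly bounded measurable functions, and let $J\subset[t_g,T]$ be an interval. Follow a primitive of $f_n$ along the path of $y$. Since $|y|\le C\eta$,
$$\int_J\hat\varphi_tf_n(y_t)\,dt-\sum_{\text{fires in }J}\int_{y_{t-}-W/n}^{y_{t-}}f_n(v)\,dv\to0\quad\text{in probability.}\tag{30}$$
Taking $f_n=1$ and using (1) gives $\int_J\hat\varphi\to\int_J\varphi$. Lemma 5(c) gives $|\hat\varphi_t-\hat\varphi_s|\le C|B_n(t)-B_n(s)|$, so $\hat\varphi$ is asymptotically equicontinuous. Hence $\hat\varphi\to\varphi$ uniformly on $[t_g,T]$, in probability.

**Step 2: compensation.** A sum over fires of terms bounded by $CW/n$ differs from its compensator by a martingale. By (23), the second moment of this martingale is at most
$$C\int_{t_g}^T\mathbb E[\lambda\,\mathbf EW^2/n;\,t<\sigma]\,dt\le C\delta\to0 .$$
So we may replace the sums in (30) and in Theorem 1 by their compensators.

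**Step 3: occupation measures.** Fix $t_1>t_g$ and put $Y_t=y_t/\delta$. By Lemma 11, the random measures $1_{\{t<\sigma\}}dt\,\boldsymbol\delta_{Y_t}(du)$ on $[t_1,T]\times\mathbb R$ are tight. Every subsequential limit has the form $dt\,p_t(du)$, where the $p_t$ are possibly random probability measures on $\mathcal I$.

Along such a subsequence, and jointly with this convergence, for bounded continuous $G\ge0$ and intervals $J\subset[t_1,T]$,
$$\int_J\!\int G(t,Y_t,x)\,\mu_t(dx)\,dt\ \Longrightarrow\ \int_J\!\iint G(t,u,x)\,\mu_{\varphi(t),u}(dx)\,p_t(du)\,dt .\tag{31}$$
If $G$ vanishes for $u$ outside a compact subset of $\mathcal I$, this follows from Corollary 9 and Step 1. To remove the cutoff, use the Cauchy–Schwarz inequality and Lemma 11 on the left, and monotone convergence on the right.

Now take $f_n=f(\cdot/\delta)$ in (30), with $f\in C_c(\mathbb R)$. The compensator of the sum is
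$$\int_Jr(t)\int\!\!\int_0^1f\Big(Y_t-\vartheta x\frac{s_n}{n\delta}\Big)d\vartheta\,\mu_t(dx)\,dt .$$
The ratio $s_n/(n\delta)$ tends to $\iota=0$ in regime I, and equals $\iota=1$ otherwise. Apply (31) to countably many $f$ and $J$. Almost surely, for almost every $t$, the measure $p=p_t$ satisfies
$$\varphi\int f\,dp=r\iint\!\!\int_0^1f(u-\iota\vartheta x)\,d\vartheta\,\mu_{\varphi,u}(dx)\,p(du)\qquad\text{for all }f\in C_c(\mathbb R).\tag{32}$$

**Step 4: solving (32).**

*Regime I.* The equation says that $\varphi=r\varphi/|u|$ for $p$-almost every $u$. So $p=\boldsymbol\delta_{-r}$.

*Regime II.* The equation says that $p$ has a density with
$$\varphi\,p(w)=r\int_{u>w}\nu_{u,\varphi}(\{x:\varphi x>u-w\})\,p(du).$$
Substitute $u=\varphi^{1/3}u'$ and $x=\varphi^{-2/3}x'$, so that $\nu_{u,\varphi}(dx)=\varphi^{1/3}\nu_{u'}(dx')$. This gives the equation of Proposition 12 with $\gamma=r\varphi^{-1/3}$. Hence $p=\mathcal N(-r,\varphi/(2r))$.

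*Regime III.* The equation says that $p$ has a density with $\varphi\,p(w)=2r\int_{u>|w|}u\,p(du)$. So $p$ is even, and $\varphi p'(w)=-2rw\,p(w)$ for $w>0$. Hence $p=\mathcal N(0,\varphi/(2r))$.

The limit is deterministic, so the convergence holds in probability along the full sequence. Letting $t_1\downarrow t_g$ and recalling Lemma 11 proves Theorem 3.

In each regime,
$$r\int\mu_{\varphi,u}(dx)\,p_t(du)=\varphi\,\mathbb P(X_t\in dx).$$
In I and III this is immediate from Corollary 9, and in II it is Proposition 12. Step 2 and (31) now give Theorem 1 on $[t_1,T]$. By (1), the mass burnt during $[t_g,t_1]$ is negligible as $t_1\downarrow t_g$. ∎

## 8. Proof of Theorem 2

Let $\lambda=n^{-\alpha}$, and take $T>t$.

**Upper bounds.** By Lemma 10, $z_t\le z_*+d\log^2n$ outside an event whose probability decays faster than every power of $n$. That event contributes negligibly to all three expectations.

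Suppose that $z_t<-\eta$. Add singletons of age $T$ until the configuration first becomes regular, which only enlarges components. Each addition changes $z$ by $O(1/n)$. At most $n/T+1$ additions are needed, because $z<0$ implies $0<\theta(0)\le1-T\pi(\{T\})$. So it suffices to treat regular configurations with $z\le z_*+d\log^2n$.

Put $k=s_n\log^3n$. By (17) in regime I, and by (16) otherwise, $\mathbf P(W>k)$ decays faster than every power of $n$. The probability that some component exceeds $k$ is at most $n\mathbf P(W>k)$. So $\mathbb EC_{\max}(t)\le k+o(1)$. By (15),
$$\mathbf EW\le C(\sqrt k+z_+k)+o(1)\le C\lambda^{-1}\log^5n,\qquad\mathbf EW^2\le k\,\mathbf EW+o(1).$$

**Lower bounds.** We claim that, with probability at least $c$, we have $t<\sigma$ and $y_t/\delta$ lies in a fixed compact subset of $(-\infty,0)$ in I, of $\mathbb R$ in II, and of $(0,\infty)$ in III. In I and II this is Lemma 11.

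In III, let $c_2>0$ be a lower bound for the speed of $z$ in regular configurations. For $t-L'\delta\le v\le t$, put
$$F_v=1\wedge\Big(\frac{z_v+c_2(t-v)}\delta-1\Big)_+,\qquad f(v)=\mathbb E[F_{v\wedge\sigma};\,\sigma>t-L'\delta].$$
By (23), $f(t-L'\delta)\ge1/2$ for a large constant $L'$.

Between fires $F$ does not decrease, and a fire lowers it by at most $\min(F,C_1W/(n\delta))$. Using (15), $n\lambda\delta^2=1$ and $\lambda\sqrt{n\delta}\to0$, we get
$$\delta f'(v)\ge-C\,\mathbb E[F_v(z_v)_+/\delta;\,v<\sigma]-o(1)\ge-Cf\log(e/f)-o(1).$$
The last step uses (23) and the inequality $Fx\le Fh+e^{x-h}$, with $h=\log(1/f)$. Integrating the resulting bound on $(\log\log(e/f))'$ gives $f(t)\ge c$. Hence $\mathbb P(z_t>\delta,\,t<\sigma)\ge c$, and tightness completes the claim.

On the event in the claim, Corollary 9 shows that $\mu$ has total mass at most $C$, and mass at least $c$ on a fixed interval $[c,C]$. Therefore
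$$\mathbf EW\asymp1/\lambda,\qquad\mathbf EW^2\ge cs_n/\lambda,\qquad\mathbf P(W\ge cs_n)\ge c/(\lambda s_n).$$
This proves the lower bounds for $m_1$ and $m_2$.

Finally, fix such a configuration, and let $\mathcal Z$ count the vertices in components of size at least $cs_n$. Then $\mathbb E\mathcal Z\ge cn/(\lambda s_n)$. Given the component of one vertex, the rest of the graph is the same random graph on fewer blocks. Hence
$$\mathbb E\mathcal Z^2\le(\mathbb E\mathcal Z)^2+n\,\mathbf EW\le(1+C\lambda s_n^2/n)(\mathbb E\mathcal Z)^2 .$$
The ratio $\lambda s_n^2/n$ is bounded in all three regimes. So $\mathbb P(\mathcal Z>0)\ge c$, and $\mathbb EC_{\max}(t)\ge cs_n$. ∎
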